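\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Exact and Nearly Exact Spanning Ratios for Yao Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Yao graph $Y_k$ joins every point of a planar set to a nearest point in each of $k$ cones of angle $\theta=2\pi/k$. Barba et al.\ bounded its spanning ratio by $1/(1-2\sin(3\theta/8))$ for odd $k$. We improve this for every odd $k\ge7$. When $k\equiv3\pmod 4$ our bound is $\tan(\pi/4+3\theta/8)$, and we prove that this is the exact spanning ratio for all sufficiently large such $k$. To our knowledge, no finite spanning ratio of a Yao graph was previously known exactly.

We also lower the upper bound for $Y_6$ from $5.8$ to $3$, improve the upper bound for every $k\ge8$ divisible by four, and raise the lower bound for large $k\equiv2\pmod4$. As a consequence, the spanning ratio of $Y_k$ is determined up to an additive $O(1/k^3)$.
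\end{abstract}

\section{Introduction}

Let $S$ be a finite set of points in the plane, and consider a graph on $S$ whose edges are weighted by their Euclidean lengths. Its \emph{spanning ratio} is the least $t$ such that any two points $a,b$ are joined by a path of length at most $t|ab|$. The \emph{Yao graph} $Y_k$, due to Flinchbaugh and Jones~\cite{FJ} and Yao~\cite{Yao}, is among the oldest sparse graphs with a small spanning ratio. It divides the directions around each point into $k$ cones of angle $\theta=2\pi/k$ and keeps a shortest edge in each. We write $t_k$ for the supremum of its spanning ratio over all $S$.

El Molla~\cite{ElM} showed that $t_k$ is infinite for $k<4$, and the best bound for $k=4$ is $t_4\le54.62$, by Damian and Nelavalli~\cite{DN}. Bose et al.~\cite{Pi2} proved $t_k\le1/(1-2\sin(\theta/2))$ for $k\ge7$. The work closest to ours is that of Barba et al.~\cite{B}. They proved $t_k\le 1/(1-2\sin(3\theta/8))$ for odd $k\ge5$, as well as $2.87\le t_5\le2+\sqrt3$ and $2\le t_6\le5.8$, and they gave a lower bound for each residue of $k$ modulo four. We know of no later improvement for $k\ge5$, and the absence of tight bounds is noted in~\cite{Par}. More is known about the $\Theta$-graph, which measures distance along the bisector of each cone: for $k\equiv2\pmod4$ and $k\ge 6$, its spanning ratio is exactly $1+2\sin(\theta/2)$~\cite{Theta}.

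We improve the upper bound for all odd $k\ge7$. Our main result is that
\[
t_k\le\tan\left(\frac\pi4+\frac{3\theta}8\right)\qquad\text{for } k\equiv3\ (\mathrm{mod}\ 4),\ k\ge7,
\]
with equality once $k$ exceeds an absolute constant. Next we prove $t_6\le3$. Finally we treat the remaining even $k$, and obtain the expansion of $t_k$ through the term in $\theta^2$ for every residue class.

Several ingredients come from earlier work. For odd $k$ we start from the more favorable endpoint, as in~\cite{B}. That paper also uses paths that take one edge from each endpoint and bridge the gap by induction. Bose et al.~\cite{Theta} introduced, for $\Theta$-graphs, the direction-dependent inductive bound that we adapt, and they exploited the empty region left by the first edge. The hexagonal norm of Section~\ref{sec:six} is used as an inductive bound for the directed $\Theta_6$-graph in~\cite{Dir}. Lower bounds made of shrinking copies appear in~\cite{B,Dir}.

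We use the following notation. Let $u(\varphi)=(\cos\varphi,\sin\varphi)$, and write $v=(v_1,v_2)$. The \emph{direction of $ab$} is the polar angle of $b-a$. The cones at $a$ are half-open and bounded by the rays with directions $j\theta$. The \emph{neighbor} of $a$ in a cone is the nearest point chosen there, with ties broken arbitrarily. Edges are undirected, and $p(a,b)$ is the length of a shortest path in $Y_k$. We rotate and reflect freely, as no argument depends on which of its two rays a cone contains. All constants in $O(\cdot)$ are absolute.

\section{Spanning ratio of $Y_k$, for odd $k$}\label{sec:odd}

We first show that the worst position for a neighbor is on a cone boundary. Angles from a bounding ray are measured toward the interior of its cone.

\begin{lemma}\label{lem:ray}
Let $g\ge1$ be a continuous, piecewise smooth function of direction with $|g'|\le g\cot(\theta/2)$. Let $b$ and $c$ lie in a closed cone with apex $a$, with $|ac|\le|ab|$ and $c$ off the line $ab$. Let $e$ be the bounding ray on the same side of $ab$ as $c$. Let $\alpha$ and $\psi$ be the angles from $e$ to the directions of $ab$ and $cb$, and put $\psi^*=\min\{\psi,\pi/2+\alpha/2\}$. If $g(\psi^*)\le\cos\psi^*+K\sin\psi^*$, then
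\[
|ac|+|cb|\,g(\psi)\le|ab|(\cos\alpha+K\sin\alpha).
\]
\end{lemma}
\begin{proof}
Move $c$ straight away from $b$ until it meets $e$ or the circle about $a$ through $b$. Since $g\ge1$, the left side does not decrease. If $c$ meets the circle first, continue along the circle to $e$. With $\omega=\angle bac\le\theta$, the left side is then $|ab|\bigl(1+2\sin(\omega/2)\,g(\alpha+\pi/2-\omega/2)\bigr)$, which is nondecreasing in $\omega$ by the bound on $g'$.

In either case we end at a point $c^*\in e$ for which $c^*b$ makes angle $\psi^*$ with $e$. Consider the linear function whose value on the unit vector at angle $\chi$ from $e$ is $\cos\chi+K\sin\chi$. It equals $|ac^*|$ on $c^*-a$ and is at least $|c^*b|g(\psi^*)$ on $b-c^*$. Adding these gives the claim.
\end{proof}

Consider the cone of $a$ that contains $b$ and the cone of $b$ that contains $a$. In each, call the bounding ray that makes the larger angle with the segment $ab$ the \emph{far ray}. Let $\gamma$ be the smaller of these two far angles. If $ab$ makes angle $\psi$ with some cone boundary, then
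\[
\gamma(\psi)=\tfrac\theta2+\operatorname{dist}(\psi,\tfrac\theta2\mathbb Z)\ \text{ for odd }k,\qquad
\gamma(\psi)=\theta-\operatorname{dist}(\psi,\theta\mathbb Z)\ \text{ for even }k.
\]
Thus $\theta/2\le\gamma\le\Gamma$, where $\Gamma=3\theta/4$ for odd $k$ and $\Gamma=\theta$ for even $k$.

For a parameter $\kappa\in[\Gamma,\pi/2)$, put $\mu=\pi/4+\kappa/2$ and define
\[
L(\psi)=\cos\psi+\tan\mu\,\sin\psi=\frac{\cos(\psi-\mu)}{\cos\mu},\qquad f(b-a)=|ab|\,L(\gamma).
\]
The function $L$ increases on $[0,\mu]\supseteq[0,\Gamma]$, is symmetric about $\mu$, and is at least $1$ on $[0,2\mu]$. For a bounding ray $e$, let $\ell_e$ be the linear function with value $L(\psi)$ on the unit vector at angle $\psi$ from $e$. We use three settings, the second of which is needed only in Section~\ref{sec:other}.
\begin{center}
\begin{tabular}{llll}
(i)&odd $k\ge5$,&$\kappa=\theta$,&$\psi_0=\pi/2+3\theta/8$;\\
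(ii)&$k\equiv0\pmod4$, $k\ge8$,&$\kappa=\theta$,&$\psi_0=\pi/2+\theta/2$;\\
(iii)&$k\equiv3\pmod4$, $k\ge7$,&$\kappa=3\theta/4$,&$\psi_0=\pi/2+\theta/4$.
\end{tabular}
\end{center}
In each of them,
\begin{equation}\label{eq:dom}
L(\gamma(\psi))\le L(\psi)\qquad\text{for }\theta/2\le\psi\le\psi_0.
\end{equation}
Indeed, $\gamma(\psi)=\psi$ on $[\theta/2,\Gamma]$, and $L\ge L(\Gamma)$ on $[\Gamma,2\mu-\Gamma]$. On $[2\mu-\Gamma,\psi_0]$ we have $\gamma(\psi)\le5\theta/8\le2\mu-\psi$ in setting~(i), and $\gamma(\psi)=2\mu-\psi$ in the other two.

\begin{lemma}\label{lem:step}
Suppose the far angle at $a$ is $\gamma$, and let $c$ be the neighbor of $a$ in the cone containing $b$. Then $|cb|<|ab|$. Moreover $|ac|+f(b-c)\le f(b-a)$, except possibly in the following \emph{exceptional case}: we are in setting~(iii), $c$ is on the side of the far ray, and the angle from that ray to the direction of $cb$ exceeds $\pi/2+\theta/4$.
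\end{lemma}
\begin{proof}
The first claim holds because $\angle bac\le\Gamma<\pi/3$. The second is clear if $c$ is on the segment $ab$. Otherwise take $g=L\circ\gamma$ and $K=\tan\mu$ in Lemma~\ref{lem:ray}. This is allowed because $|g'|/g\le\tan(\mu-\theta/2)\le\cot(\theta/2)$.

If $\theta/2\le\psi^*\le\psi_0$, then \eqref{eq:dom} gives $|ac|+f(b-c)\le|ab|L(\alpha)\le f(b-a)$.

If $\psi^*<\theta/2$, then $\alpha<\psi<\theta/2$, so the other bounding ray $e'$ is the far ray. The direction of $cb$ makes angle $\theta-\psi\in(\theta/2,\gamma)$ with $e'$. Hence $f(b-c)=\ell_{e'}(b-c)$. Also $|ac|\le\ell_{e'}(c-a)$, and these add up to $\ell_{e'}(b-a)=f(b-a)$.

Finally, $\psi^*>\psi_0$ requires $\pi/2+\alpha/2>\psi_0$. This is impossible in settings (i) and (ii), and in setting~(iii) it gives the exceptional case.
\end{proof}

\begin{theorem}\label{thm:odd}
For odd $k\ge5$, we have $t_k\le\cos(\pi/4-\theta/4)/\cos(\pi/4+\theta/2)$.
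\end{theorem}
\begin{proof}
In setting~(i) we prove $p(a,b)\le f(b-a)$ by induction on the rank of $|ab|$. Name the endpoints so that the far angle at $a$ is $\gamma$, and let $c$ be as in Lemma~\ref{lem:step}. Either $c=b$, or induction applies to $c$ and $b$. In both cases $p(a,b)\le|ac|+f(b-c)\le f(b-a)$. The stated bound is $L(\Gamma)$.
\end{proof}

The earlier bound $1/(1-2\sin(\Gamma/2))$ is the value of $L(\Gamma)$ at $\kappa=3\Gamma/2$. Since $L(\Gamma)$ increases strictly with $\kappa$, all three settings improve on it. For $k=9$, for example, the bound drops from $2.08$ to $1.94$.

When $k\equiv3\pmod4$ we can do better. In the exceptional case, the cone of $c$ that contains $b$ lies largely in the sector that the edge $ac$ certifies to be empty. The next lemma exploits this; its proof is in Section~\ref{sec:walk}.

\begin{lemma}\label{lem:walk}
In the exceptional case there is a point $z\in S$ with $|zb|<|ab|$ and a path of length $\Lambda$ from $c$ to $z$ such that $|ac|+\Lambda+f(b-z)\le f(b-a)$.
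\end{lemma}

\begin{theorem}\label{thm:three}
For $k\equiv3\pmod4$ and $k\ge7$, we have $t_k\le\tan(\pi/4+3\theta/8)$.
\end{theorem}
\begin{proof}
Repeat the induction of Theorem~\ref{thm:odd} in setting~(iii), using Lemma~\ref{lem:walk} in the exceptional case. Here $L(\Gamma)=\sec\Gamma+\tan\Gamma=\tan(\pi/4+3\theta/8)$.
\end{proof}

For $k=7$ this lowers the bound from $2.95$ to $2.08$. We now show that Theorem~\ref{thm:three} is optimal for large $k$.

\begin{theorem}\label{thm:exact}
There is a constant $k_0$ such that $t_k=\tan(\pi/4+3\theta/8)$ for all $k\ge k_0$ with $k\equiv3\pmod4$.
\end{theorem}

We certify long distances with a function $\Phi$ on the points. A pair $\{v,v'\}$ is \emph{safe} if $|\Phi(v)-\Phi(v')|\le|vv'|$. A point $s$ \emph{blocks} $v\to v'$ if it lies in the cone of $v$ containing $v'$ and $|vs|<|vv'|$. A pair blocked in both directions is not an edge. If every edge is safe up to an additive error $\eta$, then
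\begin{equation}\label{eq:cert}
p(a,b)\ge\Phi(b)-\Phi(a)-\eta|S|.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $t=\sec\Gamma+\tan\Gamma$. Rotate so that the cone boundaries have directions $\Gamma+j\theta$. Since $k\equiv3\pmod4$, these include $\pi/2$, $-\pi/2\pm\theta/2$, $-\theta/4$, $\pi-\Gamma$ and $\pi+\theta/4$. Put
\[
a=(0,0),\qquad b=(1,0),\qquad o=(1,\tan\Gamma).
\]
The \emph{legs} $ao$ and $bo$ run along cone boundaries and have total length $t$. We will force paths to follow these legs or their mirror images.

Let $v\mapsto\bar v$ be the reflection that exchanges $a$ and $b$. Let $\sigma$ be the reflection in the bisector of $\angle aob$, followed by scaling about $o$ with ratio $q=5\theta/8$. Both maps preserve the system of cone boundaries. Put $x_0=a$, $x_1=b$ and $x_{n+1}=\sigma(x_n)$ for $n\ge1$. These points alternate between the two legs, and for $n\ge1$ we have $\rho_n:=|ox_n|=q^{n-1}\tan\Gamma$. Define
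\[
w=b+\rho_1\theta\,(\tfrac14,\tfrac1{20}),\quad
y=b+\rho_1\theta\,(\tfrac45,\tfrac1{10}),\quad
z=b-\theta\,(\tfrac1{50},\tfrac9{20}),\quad
z'=b-\theta\,(\tfrac1{10},1).
\]
Let $A_1=\{b,w,y\}$ and $A_{n+1}=\sigma(A_n)$. For a large integer $N$, let $R=A_1\cup\dots\cup A_N\cup\{z,z'\}$ and $S_0=R\cup\bar R$. Set
\begin{align*}
\Phi(v)&=\sec\Gamma+(-1)^{n+1}(\rho_n-|vx_n|)&&\text{for }v\in A_n,\\
\Phi(v)&=t-|vb|&&\text{for }v\in\{z,z'\},\\
\Phi(\bar v)&=t-\Phi(v)&&\text{for }v\in R.
\end{align*}
The second formula also holds on $A_1$. In particular $\Phi(b)=t$ and $\Phi(a)=0$.

Some of our blockers lie on cone boundaries. Say that $s$ \emph{shields} $v\to v'$ if $|vs|<|vv'|$ and one of the following holds:
\begin{itemize}
\item $s$ and $v'$ are interior to the same cone of $v$;
\item $(v,s)$ is $(x_m,x_{m+2})$ or its mirror image, for some $m\ge0$, and $v'$ is interior to the union of the two cones of $v$ that share the ray $vs$.
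\end{itemize}

\begin{lemma}\label{lem:pairs}
If $\theta$ is smaller than an absolute constant, then every pair in $S_0$ is safe, or is shielded in both directions, or lies in $A_{N-1}\cup A_N$ or in its mirror image.
\end{lemma}

We prove this in Section~\ref{sec:pairs}. To obtain $S$, replace each $x_n$ with $n\ge2$ by two points at distance $n\varepsilon$ on either side of its leg, both with the value $\Phi(x_n)$. Do the same in the mirror image. The offsets grow with $n$. So, seen from any copy of $x_m$, the two copies of $x_{m+2}$ lie in the two different cones that share the direction of the leg. All other conditions in the definition of shielding are open. Hence, for small $\varepsilon$, shielded pairs become blocked pairs.

Every edge is now safe up to $2\rho_{N-1}+O(N\varepsilon)$, and $|S|=O(N)$. By \eqref{eq:cert}, $p(a,b)\ge t-O(N\rho_{N-1}+N^2\varepsilon)$. Letting $\varepsilon\to0$ and then $N\to\infty$ gives $t_k\ge t$. Theorem~\ref{thm:three} gives the reverse inequality.
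\end{proof}

\section{Spanning ratio of $Y_6$}\label{sec:six}

For a vector $v$, let $U_v$, $V_v$ and $W_v$ be its inner products with $u(0)$, $u(\pi/3)$ and $u(2\pi/3)$. Then $V_v=U_v+W_v$. Define $\|v\|=\max\{|U_v|,|V_v|,|W_v|\}$, so that $\|v\|\le|v|\le\frac2{\sqrt3}\|v\|$.

\begin{theorem}\label{thm:six}
In $Y_6$, all points $a,b$ satisfy $p(a,b)\le3\|b-a\|$. In particular, $t_6\le3$.
\end{theorem}
\begin{proof}
We use induction on the rank of $\|b-a\|$, and may assume that $ab$ is not an edge. Let $c$ be the neighbor of $a$ in the cone containing $b$, and let $d$ be the neighbor of $b$ in the cone containing $a$. Name the endpoints so that $\rho:=|ac|\le|bd|$.

By symmetry and scaling, $a$ is the origin, its cone spans $[0,\pi/3]$, the direction of $ab$ is $\varphi\in[0,\pi/6]$, and $U_b=\|b\|=1$. Put $y=V_b\in[1/2,1]$, so that $W_b=y-1$. The length $|ab|=\sqrt{1+(2y-1)^2/3}$ is convex in $y$. Checking $y=1/2$ and $y=1$ therefore gives
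\begin{equation}\label{eq:rho}
\rho\le|ab|\le(5+2y)/6\le7/6.
\end{equation}
We also have $\rho\le2y$, $\;U_c,V_c\in[\rho/2,\rho]$ and $|W_c|\le\rho/2$.

It suffices to find a route from $a$ to $b$ consisting of one or two edges and one gap $v$, for which the edge lengths plus $3\|v\|$ total at most $3$. Then $\|v\|<1$, and induction bridges the gap.

First try the edge $ac$ and the gap $b-c$. The bounds above give
\[
1-\rho\le U_{b-c}\le1-\rho/2,\qquad-\rho/2\le V_{b-c}\le1-\rho/2,\qquad W_{b-c}\le\rho/2.
\]
Hence $\|b-c\|\le1-\rho/3$, and we are done, unless
\begin{equation}\label{eq:badc}
W_c>y-\rho/3.
\end{equation}
Assume \eqref{eq:badc}. Then $V_c+W_c=U_c+2W_c>2y-1=V_b+W_b$, so $c$ is higher than $b$. Since $\angle abc<\pi/2$, the point $c$ lies in the cone of $b$ spanning $[2\pi/3,\pi]$ or in the one spanning $[\pi/3,2\pi/3]$.

\paragraph{(1) The cone $[2\pi/3,\pi]$.}
Let $r$ be the neighbor of $b$ in this cone, and put $s=|br|\le|bc|$. Every vector $v$ in the cone satisfies
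\begin{equation}\label{eq:cone}
-|v|\le U_v\le-\tfrac12|v|,\quad|V_v|\le\tfrac12|v|,\quad W_v\le|v|,\quad\tfrac32|v|\le W_v-U_v\le\tfrac74|v|.
\end{equation}
Taking $v=c-b$ and using $W_c\le U_c$, we get
\begin{equation}\label{eq:s}
s\le\tfrac23(W_c-U_c+2-y)\le(4-2y)/3\le1.
\end{equation}
Taking $v=r-b$ gives $0\le U_r\le1-s/2$ and $V_r\ge0$, so $|W_r|\le\max\{U_r,V_r\}$. Thus the edge $br$ with the gap $r-a$ succeeds unless
\begin{equation}\label{eq:badr}
V_r>1-s/3.
\end{equation}
Assume \eqref{eq:badr}. Together with \eqref{eq:cone} for $v=r-b$, it yields
\[
s>\tfrac65(1-y),\qquad W_r>\tfrac7{12}s-\tfrac12(1-y),\qquad U_r>1+\tfrac12(1-y)-\tfrac{25}{24}s.
\]
Now use both edges $ac$ and $br$, with the gap $c-r$. We must show that $\rho+s+3D\le3$ for each of six differences $D$. The table follows from the bounds just derived and from \eqref{eq:badc}, which also gives $V_c>y+\rho/6$.
\begin{center}\renewcommand{\arraystretch}{1.3}
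\begin{tabular}{lll}
$D$&upper bound on $D$&upper bound on $\rho+s+3D$\\\hline
$U_r-U_c$&$1-s/2-\rho/2$&$3$\\
$V_c-V_r$&$\rho-1+s/3$&$4\rho+2s-3$\\
$V_r-V_c$&$s/2-\rho/6$&$(\rho+5s)/2$\\
$W_r-W_c$&$s-1+\rho/3$&$2\rho+4s-3$\\
$W_c-W_r$&$\rho/2-\frac7{12}s+\frac12(1-y)$&$\frac52\rho+\frac35(1-y)$\\
$U_c-U_r$&$U_c-1-\frac12(1-y)+\frac{25}{24}s$&$\frac52\rho+1-\frac54y$
\end{tabular}
\end{center}
In the fifth row we used $s>\frac65(1-y)$. In the sixth we used the first inequality of \eqref{eq:s} and $\frac{11}4W_c+\frac14U_c=\frac52W_c+\frac14V_c\le\frac32\rho$. By \eqref{eq:rho} and \eqref{eq:s}, every entry of the last column is at most $3$ for $y\in[1/2,1]$.

\paragraph{(2) The cone $[\pi/3,2\pi/3]$.}
Here $b$ lies in the cone of $c$ spanning $[4\pi/3,5\pi/3]$. Let $z$ be the neighbor of $c$ in that cone. Since $\angle abc\ge\pi/3>\angle bac$, we have $|cz|\le|cb|<\rho$.

We claim that $z$ is not below the line $ab$. The part of the disk about $c$ through $b$ that lies below this line is a cap. Its chord starts at $b$, points toward $a$, and has length $2|cb|\cos\angle abc<\rho$. Its arc meets the chord at angle $\pi/2-\angle abc\le\pi/6$. So every point of the cap lies in the cone of $b$ containing $a$, at distance less than $\rho\le|bd|$ from $b$. By the choice of $d$, no point of $S$ is there. It follows that $z$ lies in the cone of $a$ containing $b$, and hence $|az|\ge\rho$.

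Write $c=\alpha\,u(0)+\beta\,u(\pi/3)$. Then $W_c=(\beta-\alpha)/2$, which is positive by \eqref{eq:badc}. The line through $c$ with direction $2\pi/3$ meets the circle of radius $\rho$ about $a$ again at $c'=\beta\,u(0)+\alpha\,u(\pi/3)$. Both $b$ and $z$ lie in the cone of $a$, outside the open disk of radius $\rho$, on or to the left of this line, and lower than $c$. They therefore lie in the triangle with vertices $c'$, $\rho\,u(0)$ and $(\alpha+\beta)u(0)$. This triangle is obtuse at $\rho\,u(0)$, so its diameter is the opposite side, of length $\alpha$.

Thus $|zb|\le\alpha$. Also $|cz|\le\beta$, because $z$ is not below the horizontal axis. Using $\alpha+\beta\le2\rho/\sqrt3\le7\rho/6$, then \eqref{eq:badc} and \eqref{eq:rho}, we get
\[
|ac|+|cz|+3\|b-z\|\le\rho+2(\alpha+\beta)-2W_c\le4\rho-2y\le\frac{10-2y}3\le3.\qedhere
\]
\end{proof}

\section{Other bounds}\label{sec:other}

\subsection{Upper bound for $Y_{4x+4}$}

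\begin{theorem}\label{thm:four}
For $k\equiv0\pmod4$ and $k\ge8$, we have $t_k\le\tan(\pi/4+\theta/2)$.
\end{theorem}
\begin{proof}
Apply the induction of Theorem~\ref{thm:odd} in setting~(ii), where $L(\Gamma)=\tan(\pi/4+\theta/2)$.
\end{proof}

This equals the upper bound of~\cite{Theta} for the corresponding $\Theta$-graph. For $Y_8$ it replaces $4.27$ by $1+\sqrt2\approx2.42$.

\subsection{Lower bound for $Y_{4x+2}$}

For this family the known bounds are $1+2\sin(\theta/2)$ from below~\cite{B} and $1/(1-2\sin(\theta/2))$ from above~\cite{Pi2}. We show that the upper one is correct to second order.

\begin{theorem}\label{thm:two}
For $k\equiv2\pmod4$, we have $t_k\ge1+\theta+\theta^2-O(\theta^3)$.
\end{theorem}
\begin{proof}
We may assume that $\theta$ is small. The cone boundaries $j\theta$ include $\pi$ and $\pm\pi/2+\theta/2$. Let $a=0$, $\beta=2\theta^3$, $b=u(\beta)$ and $\bar v=b-v$. Take the following points and their images under $v\mapsto\bar v$, with $T=1+\theta+\theta^2$ and $\Phi(\bar v)=T-\Phi(v)$.
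\begin{center}\renewcommand{\arraystretch}{1.2}
\begin{tabular}{ll}
point&$\Phi$\\\hline
$b$&$T$\\
$w=b+(\theta^2-\theta^3)\,u(\theta-\theta^3)$&$1+\theta$\\
$r=(1-\theta^2+\theta^3)\,u(\theta)$ and $r'=(1-\theta^2-\theta^3)\,u(\theta)$&$1+\theta^2$\\
$c=u(\theta)$&$1$\\
$s=(1-3\theta^2)\,u(19\theta/10)$&$1-\theta/2$
\end{tabular}
\end{center}
Move $c$ by an arbitrarily small amount into the open sector of radius $1$ spanning $(0,\theta)$. Rotate $r$ and $r'$ counterclockwise about $a$ by a common, arbitrarily small angle. Perturb their images symmetrically.

Call a pair \emph{nearly safe} if it is safe up to $O(\theta^3)$. The distances $|bw|$, $|cr|$ and $|cr'|$ are $\theta^2+O(\theta^3)$. The sets $\{b,w\}$ and $\{c,r,r'\}$ are at least $\theta-O(\theta^3)$ apart, and $s$ is at least $1.8\theta$ from the first and $0.8\theta$ from the second. So every pair of listed points other than $\{b,c\}$ is nearly safe.

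For listed points $v,v'$, the pair $\{v,\bar v'\}$ has length $1+O(\theta^2)$, and its values differ by $\Phi(v)+\Phi(v')-T$. It is therefore safe if one of $v,v'$ is $s$ or if both are in $\{c,r,r'\}$. The pairs $\{a,c\}$, $\{\bar w,c\}$, $\{\bar w,r\}$ and $\{\bar w,r'\}$ are nearly safe by inspection. Up to symmetry, the remaining pairs are blocked as follows.

\emph{The pair $\{b,c\}$.} The point at distance $2\cos(\theta-\beta)-1$ from $a$ on $ac$ is as far from $b$ as $c$ is. The directions from $b$ to $c$ and to this point are $\pi/2+\theta/2+\beta/2$ and $\pi/2+3\theta/2-\beta/2$. Since $r$ lies strictly between the two points, it blocks $b\to c$. In the other direction,
\[
|cw|^2-|cb|^2=|bw|\bigl(|bw|-\theta^2+O(\theta^4)\bigr)<0.
\]
The directions of $cb$ and $cw$ are $-\pi/2+\theta/2+\beta/2$ and $-\pi/2+3\theta/2-\theta^2+O(\theta^3)$. So $w$ blocks $c\to b$.

\emph{The pairs $\{a,r\}$ and $\{a,r'\}$.} The point $s$ blocks $a\to r$ and $a\to r'$, and $r'$ blocks $r\to a$. After a rotation by $-\theta$, the vector $r'-\bar r'$ is $(2|r'|-\cos(\theta-\beta),\,\sin(\theta-\beta))$. Its squared length is $|r'|^2-2\theta^3+O(\theta^4)$, and its slope is $\theta-\frac23\theta^3+O(\theta^4)\in(0,\tan\theta)$. So $\bar r'$ blocks $r'\to a$.

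\emph{The pairs between $\{a,\bar w\}$ and $\{b,w\}$.} The point $c$ blocks $a\to b$ and $a\to w$, and $a$ blocks $\bar w\to b$ and $\bar w\to w$. The reverse directions are symmetric.

Every edge is thus nearly safe, and \eqref{eq:cert} gives $p(a,b)\ge T-O(\theta^3)$.
\end{proof}

In particular, for large $k\equiv2\pmod4$ the Yao graph has a strictly larger spanning ratio than the $\Theta$-graph. This is the reverse of the separation found in~\cite{B} for $k=5$.

\begin{corollary}\label{cor}
Up to an additive $O(\theta^3)$,
\[
t_k=\begin{cases}
1+\theta+\frac12\theta^2&\text{if }k\equiv0\pmod4,\\
1+\frac34\theta+\frac{15}{32}\theta^2&\text{if }k\equiv1\pmod4,\\
1+\theta+\theta^2&\text{if }k\equiv2\pmod4,\\
1+\frac34\theta+\frac9{32}\theta^2&\text{if }k\equiv3\pmod4.
\end{cases}
\]
\end{corollary}
\begin{proof}
For $k\ge8$, Barba et al.~\cite{B} proved $t_k\ge1+2\sin\frac\theta2\,(1+\tan\frac\theta2)$ when $k\equiv0$, and $t_k\ge1+2\sin\frac{3\theta}8+4\sin\frac{5\theta}{16}\sin\frac{3\theta}8$ when $k\equiv1$. Expand these together with Theorems~\ref{thm:four} and~\ref{thm:odd}. For $k\equiv2$ use Theorem~\ref{thm:two} and the upper bound of~\cite{Pi2}. For $k\equiv3$ use Theorem~\ref{thm:exact}.
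\end{proof}

\section{Deferred proofs}

\subsection{Proof of Lemma~\ref{lem:walk}}\label{sec:walk}

Put $\tau=\theta/2$, $\rho=|ac|$ and $t=\tan\mu=(1+\sin\Gamma)/\cos\Gamma$. Then $t=\cos\Gamma+t\sin\Gamma=L(\Gamma)$, so $f(v)\le t|v|$.

Place $a$ at the origin with $|ab|=1$, so that its cone spans $[-\theta/4,\Gamma]$ and the far ray $e$ has direction $\Gamma$. Then $b=u(\varphi_b)$ with $0\le\varphi_b\le\theta/4$, and
\[
\ell(v):=\ell_e(v)=tv_1-v_2,\qquad f(b-a)=\ell(b).
\]
Since $k\equiv3\pmod4$, there is a cone $C$ spanning $[-\pi/2-\tau,-\pi/2+\tau]$. In the exceptional case $\pi/2-\tau<\angle abc<\pi/2$, and $b$ lies in the cone $C$ of $c$. As $\theta\le2\pi/7$, the law of sines gives
\[
|cb|\le\rho\sin\Gamma/\cos\tau<0.7\rho.
\]

Starting at $c$, move repeatedly to the neighbor in $C$, as long as $b$ lies in the cone $C$ of the current point. Each step gets closer to $b$, because $\theta<\pi/3$. Let $wz$ be the last edge of this walk and $\Lambda$ its total length. Then $|zb|<|cb|<\rho$. We must prove
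\[
\rho+\Lambda+f(b-z)\le\ell(b).
\]
If $z\ne b$, let $\delta$ be the direction of $zb$. Since $|wz|\le|wb|$, it is within $\pi/2$ of the direction of $wb$. Since the walk stopped, either $-\pi/2+\tau\le\delta<\tau$ or $-\pi-\tau<\delta\le-\pi/2-\tau$.

\paragraph{(1) $z=b$, or $-\pi/2+\tau\le\delta<\tau$.}
We first check that $z$ is interior to the cone of $a$. It is below the line of $e$, because the walk starts at $c$ and moves in $C$. The point $b$ is at least $\sin(\theta/4)$ above the line of the lower ray. The direction of $wb$ is within $\Gamma$ of the downward normal of that line. Measured along this normal, $z$ therefore passes $b$ by at most
\[
|wb|(1-\cos\Gamma)\le0.7\cdot\tfrac92\sin^2(\theta/4)<\sin(\theta/4).
\]
So $z$ has polar angle $\varphi_z\in(-\theta/4,\Gamma)$, and $|az|\ge\rho$ by the choice of $c$.

Let $m=\sec\tau-1=\tan\tau\tan(\theta/4)$ and $M(v)=tv_1+mv_2$, and abbreviate $M(u(\varphi))$ to $M_\varphi$. We have $M_\Gamma=1+\sin\Gamma\sec\tau$ and $c_2\le\rho\sin\Gamma$. Hence every point $v$ satisfies
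\begin{equation}\label{eq:slack}
\rho+(c_2-v_2)\sec\tau\le\ell(v)-\bigl(M(v)-\rho M_\Gamma\bigr).
\end{equation}
The sinusoid $M_\varphi$ peaks at $\arctan(m/t)\in(0,\theta/4)$. So $M_\varphi\ge M_\Gamma$ on $[-\theta/4,\Gamma]$, and thus $M(z)\ge\rho M_\Gamma$. Every edge of the walk has length at most $\sec\tau$ times its vertical drop, so \eqref{eq:slack} with $v=z$ gives $\rho+\Lambda\le\ell(z)$. If $z=b$ we are done. If $\delta\le\theta/4$, then $\Gamma-\delta\in[\theta/2,\psi_0]$, so $f(b-z)\le\ell(b-z)$ by \eqref{eq:dom}, and we are done again.

Suppose that $\theta/4<\delta<\tau$. Then $|\varphi_z|\le\theta/4$, so
\[
M(b)=M(z)+|zb|M_\delta\ge\rho M_{-\theta/4}+|zb|M_\tau.
\]
Direct computation gives
\[
t-M_\tau=(1-\cos\tau)(t-\tan\tau)>0,\qquad M_{-\theta/4}-M_\Gamma=2\cos(\theta/4)\,(t-M_\tau).
\]
Since $|zb|<\rho$, it follows that $M(b)-\rho M_\Gamma\ge t|zb|$. Also $|wz|\le|wb|$ implies $\Lambda\le(c_2-b_2)\sec\tau$. Now \eqref{eq:slack} with $v=b$ gives $\rho+\Lambda+t|zb|\le\ell(b)$.

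\paragraph{(2) $-\pi-\tau<\delta\le-\pi/2-\tau$.}
Let $B=\sec\tau+t\tan\tau$ and $h(v)=-tv_1-Bv_2$. On unit vectors, $h$ takes the value $1$ on the right ray of $C$, the value $1+2t\sin\tau\ge t$ on the left ray, and the value $t$ on $(-1,0)$. Hence $h(v)\ge|v|$ on $C$, and $h(v)\ge t|v|$ when the angle from the right ray to $v$ lies in $[\theta,\pi/2+\tau]$.

Apply Lemma~\ref{lem:ray} to $w,b,z$ with $g\equiv t$. The relevant ray is the right ray of $C$, and $\psi^*\in[\theta,\pi/2+\tau]$. We obtain $|wz|+t|zb|\le h(b-w)$. Adding the earlier edges gives $\Lambda+f(b-z)\le h(b-c)$. It remains to show $\rho+h(b-c)\le\ell(b)$, that is,
\begin{equation}\label{eq:right}
\rho+tc_1+Bc_2\le2t\cos\varphi_b+(B-1)\sin\varphi_b.
\end{equation}
The right side is at least $2t$, because $B-1\ge t\tan\tau\ge2t\tan(\varphi_b/2)$. The function $t\cos\varphi+B\sin\varphi$ increases on $[0,\Gamma]$, because
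\[
B\cos\Gamma-t\sin\Gamma=\sec\tau\,(\cos\Gamma-t\sin(\theta/4))>0
\]
for $\theta\le2\pi/7$. So the left side of \eqref{eq:right} is at most $1+t\cos\Gamma+B\sin\Gamma=2+(1+B)\sin\Gamma$.

Put $\xi=\tan(\Gamma/2)$, $\zeta=\tan(\tau/2)$ and $P=\sec\tau+\tan\tau=(1+\zeta)/(1-\zeta)$. Since $t=(1+\xi)/(1-\xi)$, the inequality $2+(1+B)\sin\Gamma\le2t$ is equivalent to
\[
P-1\le\xi\,(1+2\xi+1/P).
\]
We have $\zeta\le2\xi/3$ and $\zeta<1/3$. Hence $P-1\le3\zeta\le2\xi$ and $1/P\ge1-2\zeta\ge1-2\xi$, which proves it.\qed

\subsection{Proof of Lemma~\ref{lem:pairs}}\label{sec:pairs}

By mirror symmetry there are three kinds of pairs.

\paragraph{(1) $v\in A_m$ and $v'\in A_n$, with $m\le n$ and $m\le N-2$.}
The map $\sigma$ multiplies distances by $q$ and $\Phi-\sec\Gamma$ by $-q$, so we may assume that $m=1$. If $n=1$, the pair is safe by the triangle inequality.

Otherwise take $b$ as the origin and $\rho_1$ as the unit of length. Write $v=\theta(X,Y)$, where $(X,Y)$ is $(0,0)$, $(\frac14,\frac1{20})$ or $(\frac45,\frac1{10})$. Then $o=(0,1)$ and
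\[
x_2=\bigl(-\tfrac58\theta+O(\theta^3),\ 1-\tfrac{15}{32}\theta^2+O(\theta^4)\bigr),\qquad x_3=\bigl(0,\ 1-\tfrac{25}{64}\theta^2\bigr).
\]
The points of $A_2$ are within $O(\theta^2)$ of $x_2$ and no lower than it. The points of $A_3\cup\dots\cup A_N$ are within $O(\theta^2)$ of $o$, and $x_3$ is strictly the lowest of them. In all cases $|vv'|=1-Y\theta+O(\theta^2)$.
\begin{itemize}
\item If $v=y$, the values of $\Phi$ differ by at most $1-\frac45\theta+\frac58\theta$, so the pair is safe.
\item If $v=w$ and $n\ge3$, they differ by at most $1-\frac14\theta+O(\theta^2)$, so the pair is safe.
\item Let $v\in\{b,w\}$ and $n=2$. From $v'$, the point $\theta(X,Y)$ has direction $-\pi/2+(\frac58+X)\theta+O(\theta^2)$. For all three points of $A_1$ this is inside $(-\pi/2+\theta/2,-\pi/2+3\theta/2)$, and $y$ is the nearest. So $y$ shields $v'\to v$.

From $v$, the points $v'$ and $x_3$ have directions $\pi/2+(\frac58+X)\theta$ and $\pi/2+X\theta$, up to $O(\theta^2)$. Both lie in the cone $[\pi/2,\pi/2+\theta]$, and
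\[
|vv'|-|vx_3|\ge\Bigl(\tfrac{25}{64}-\tfrac{15}{32}+\tfrac12\bigl((\tfrac58+X)^2-X^2\bigr)\Bigr)\theta^2-O(\theta^3)\ge\tfrac{15}{128}\theta^2-O(\theta^3).
\]
So $x_3$ shields $v\to v'$.
\item Let $v=b$ and $n\ge3$. The pair is safe if $v'=x_3$. Otherwise $v'$ is farther from $b$ than $x_3$ and has direction $\pi/2+O(\theta^2)$, so $x_3$ shields $b\to v'$. From $v'$, the points $b$ and $w$ have directions $-\pi/2$ and $-\pi/2+\theta/4$, up to $O(\theta^2)$, and $w$ is nearer. So $w$ shields $v'\to b$.
\end{itemize}

Now return to the original coordinates, and let $A_*=A_2\cup\dots\cup A_N$. The set $A_1$ is within $O(\theta^2)$ of $b$. The set $A_*$ is within $O(\theta^2)$ of $o$, and $\Phi=1+O(\theta^2)$ on it. Also $t=1+\frac34\theta+O(\theta^2)$.

\paragraph{(2) Pairs in $R$ that contain $z$ or $z'$.}
Pairs in $A_1\cup\{z,z'\}$ are safe by the triangle inequality. The values $\Phi(z)$ and $\Phi(z')$ are within $\theta/2$ of $1$, and both points are more than $\theta$ away from $A_*$. So the other pairs are safe too.

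\paragraph{(3) Pairs $\{v,\bar v'\}$ with $v,v'\in R$.}
The values of $\Phi$ differ by $\Phi(v)+\Phi(v')-t$, and the distance is at least $v_1+v'_1-1$. The pair is therefore safe if $D(v)+D(v')\ge t-1$, where $D(v)=v_1+t-1-\Phi(v)$. We have
\[
D=O(\theta^2)\text{ on }A_1,\qquad D=\tfrac34\theta+O(\theta^2)\text{ on }A_*,\qquad D(z)>0.43\,\theta,\qquad D(z')>0.9\,\theta.
\]
Up to symmetry, this leaves $v\in A_1$ and $v'\in\{z\}\cup A_1\cup A_*$. Directions below are given up to $O(\theta^2)$.

Let $v'=z$. From $v$, the points $\bar z$ and $\bar z'$ have directions $\pi+\frac9{20}\theta$ and $\pi+\theta$, both inside $(\pi+\theta/4,\pi+5\theta/4)$, and $\bar z'$ is nearer. From $\bar z$, the points $v$ and $z$ have directions $\frac9{20}\theta$ and $0$, both inside $(-\theta/4,\Gamma)$, and $z$ is nearer. So both directions are shielded.

Let $v'=x_2$, and write $d=\bar x_2$. Then $\Phi(v)-\Phi(d)=|bd|-|vb|\le|vd|$, so the pair is safe.

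For all other $v'\in A_1\cup A_*$, we claim that $d$ shields $v\to\bar v'$. We first compare distances. We have
\[
|bd|=\sec\Gamma-\rho_2=1-\tfrac3{16}\theta^2+O(\theta^3).
\]
Every point of $\bar A_1$, and of $\bar A_n$ for $n\ge3$, is at distance at least $1$ from $b$. Replacing $b$ by $v$ changes each of these distances by $v_1-1+O(\theta^3)$, so $d$ remains nearer. For $v'\in A_2\setminus\{x_2\}$, the vector $\bar v'-d$ makes a fixed acute angle with the direction of $bd$, because $Y>0$. The direction of $vd$ differs from that of $bd$ by $O(\theta^2)$, so again $|v\bar v'|>|vd|$.

Next we compare directions. From $v$, the set $\bar A_1$ has direction $\pi$, which is inside the cone $[\pi-\Gamma,\pi+\theta/4]$. The set $\bar A_*$ is within $O(\theta^3)$ of the ray $bd$, whose direction is $\pi-\Gamma$. This proves the claim for $v=b$. The points $w$ and $y$ lie above the line $bd$ at a distance of order $\theta^2$. They therefore see all of $\bar A_*$, including $d$, in the interior of that cone, which proves the claim for them.

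It remains to shield $\bar v'\to v$. For $v'\in A_1$ this is the mirror image of the claim. For $v'\in A_*$, the points $v$ and $z$ have directions $-\frac34\theta$ and $-\frac65\theta$ from $\bar v'$. Both are inside $(-5\theta/4,-\theta/4)$, and $z$ is nearer.\qed

\section{Conclusion}

We have found the exact spanning ratio of $Y_k$ for all large $k\equiv3\pmod4$, and its value up to $O(1/k^3)$ for every other $k$. We have also reduced the upper bound for $Y_6$ to $3$. Table~\ref{tab} collects the current bounds; entries without a citation are proved here.

\begin{table}[ht]
\centering\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|}\hline
$k$&Lower bound&Upper bound\\\hline
$5$&$2.87$ \cite{B}&$2+\sqrt3$ \cite{B}\\\hline
$6$&$2$ \cite{B}&$3$\\\hline
$4x+3$&$\tan(\frac\pi4+\frac{3\theta}8)$ for $k\ge k_0$&$\tan(\frac\pi4+\frac{3\theta}8)$\\\hline
$4x+4$&$1+2\sin\frac\theta2\,(1+\tan\frac\theta2)$ \cite{B}&$\tan(\frac\pi4+\frac\theta2)$\\\hline
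$4x+5$&$1+2\sin\frac{3\theta}8+4\sin\frac{5\theta}{16}\sin\frac{3\theta}8$ \cite{B}&$\cos(\frac\pi4-\frac\theta4)/\cos(\frac\pi4+\frac\theta2)$\\\hline
$4x+6$&$1+\theta+\theta^2-O(\theta^3)$&$1/(1-2\sin\frac\theta2)$ \cite{Pi2}\\\hline
\end{tabular}
\caption{Bounds on $t_k$, where $x\ge1$.}\label{tab}
\end{table}

Several questions remain. We have not computed $k_0$, and we do not know whether Theorem~\ref{thm:three} is tight for small values such as $k=7$. In the other three residue classes the exact ratio is still unknown. For $k=5$, Theorem~\ref{thm:odd} gives only $5.70$, so the bound $2+\sqrt3$ of~\cite{B} remains the best. The conjecture of~\cite{B} that $t_6=2$ also remains open.

\begin{thebibliography}{10}
\bibitem{B} L.~Barba, P.~Bose, M.~Damian, R.~Fagerberg, W.~L.~Keng, J.~O'Rourke, A.~van Renssen, P.~Taslakian, S.~Verdonschot, and G.~Xia. New and improved spanning ratios for Yao graphs. \emph{J. Comput. Geom.} 6(2), 2015. arXiv:1307.5829.
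\bibitem{Pi2} P.~Bose, M.~Damian, K.~Dou\"ieb, J.~O'Rourke, B.~Seamone, M.~Smid, and S.~Wuhrer. $\pi/2$-angle Yao graphs are spanners. arXiv:1001.2913.
\bibitem{Dir} P.~Bose, J.-L.~De Carufel, D.~Hill, and J.~Stuart. The spanning ratio of the directed $\Theta_6$-graph is 5. arXiv:2603.09048.
\bibitem{Theta} P.~Bose, J.-L.~De Carufel, P.~Morin, A.~van Renssen, and S.~Verdonschot. Towards tight bounds on theta-graphs. arXiv:1404.6233.
\bibitem{Par} P.~Bose, J.-L.~De Carufel, and S.~Njoo. The exact spanning ratio of the parallelogram Delaunay graph. arXiv:2312.14305.
\bibitem{DN} M.~Damian and N.~Nelavalli. Improved bounds on the stretch factor of $Y_4$. arXiv:1602.05481.
\bibitem{ElM} N.~M.~El Molla. \emph{Yao spanners for wireless ad hoc networks}. Master's thesis, Villanova University, 2009.
\bibitem{FJ} B.~E.~Flinchbaugh and L.~K.~Jones. Strong connectivity in directional nearest-neighbor graphs. \emph{SIAM J. Algebraic Discrete Methods} 2(4), 1981.
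\bibitem{Yao} A.~C.-C.~Yao. On constructing minimum spanning trees in $k$-dimensional spaces and related problems. \emph{SIAM J. Comput.} 11(4), 1982.
\end{thebibliography}

\end{document}
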